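\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\epsilon}
\newcommand{\Hd}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uw}{\underline{w}}

\begin{document}
\title[An approximate lip and its exceptional set]{An approximate lower Lipschitz constant and the optimal exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of an approximate lower Lipschitz constant, for a measurable mapping on an Ahlfors $Q$-regular space with a Poincar\'e inequality to have an upper gradient in $L^{Q,1}$. No continuity is assumed, and a fixed proportion of each ball may be ignored. We deduce a bound on the admissible dimension of the exceptional set for every Poincar\'e exponent and H\"older exponent, and show that it is sharp for every $Q$.
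\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Rademacher and Stepanov, a function on $\mathbb R^n$ is differentiable at almost every point where its upper local Lipschitz constant $\Lip f$ is finite. Balogh and Cs\"ornyei \cite{BC} showed that this fails for
\[
\lip f(x)=\liminf_{r\to0}\sup_{y\in B(x,r)}\frac{d_Y(f(x),f(y))}{r}.
\]
They also showed that a continuous function is in a Sobolev class if $\lip f$ is integrable and is finite outside a small set. Z\"urcher \cite{Z} extended this to metric spaces, and Wildrick and Z\"urcher reached the sharp integrability class for differentiability.

\begin{theorem}[Wildrick--Z\"urcher {\cite[Theorem 1.2]{WZ}}]\label{WZthm}
Let $1\le q\le Q$, and let $X$ be complete and Ahlfors $Q$-regular with a $q$-Poincar\'e inequality. Let $f\colon X\to Y$ be continuous with $\lip f\in L^{Q,1}(X)$. Suppose that $\{\lip f=\infty\}$ has $\sigma$-finite $\Hd^{Q-1}$-measure if $q=1$, and Hausdorff dimension at most $Q-q$ if $q>1$. Then $f$ has an upper gradient in $L^{Q,1}(X)$.
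\end{theorem}

This theorem assumes continuity, it requires control of $f$ at every point of the chosen balls, and its condition on the exceptional set is not necessary. We address all three points.

Let $f$ be a measurable mapping into a complete metric space $Y$, and let $0<\beta<1$. The local oscillation of John and Str\"omberg \cite{St} on a ball $B$ is
\[
\osc_\beta(f,B)=\inf\{\diam f(A): A\subseteq B \text{ measurable},\ \mu(B\setminus A)<\beta\mu(B)\}.
\]
We define
\[
\lip_\beta f(x)=\liminf_{r\to0}\frac{\osc_\beta(f,B(x,r))}{r}.
\]
Thus $\lip_\beta f\le2\lip f$, and $\lip_\beta f$ is unchanged at every point if $f$ is altered on a null set. The \emph{$q$-variation} of $f$ on $A\subseteq X$ is
\[
V^q_\beta(f,A)=\sup_{\delta>0}\,\inf\sum_i\mu(B_i)\left(\frac{\min\{1,\osc_\beta(f,5B_i)\}}{r_i}\right)^q,
\]
where the infimum is over countable covers of $A$ by balls $B_i$ of radii $r_i\le\delta$. The vanishing of this quantity plays the role that Lusin's condition (N) has in the Banach--Zarecki theorem.

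\begin{theorem}\label{main}
Let $1\le q\le Q$, and let $(X,d,\mu)$ be complete and Ahlfors $Q$-regular with a $q$-Poincar\'e inequality. There is $\beta_0>0$, depending only on the data, with the following property. Let $0<\beta\le\beta_0$, let $f\colon X\to Y$ be measurable, and set $E=\{\lip_\beta f=\infty\}$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $f$ agrees almost everywhere with a mapping $\tilde f$ that has an upper gradient in $L^{Q,1}(X)$;
\item[(b)] $\lip_\beta f\in L^{Q,1}(X)$ and $V^q_\beta(f,E)=0$.
\end{itemize}
If $Q>1$, then $\tilde f$ can be taken continuous. If $f$ is continuous, one can take $\tilde f=f$.
\end{theorem}

\begin{corollary}\label{size}
In the setting of Theorem \ref{main}, after decreasing $\beta_0$ if necessary, suppose that $\lip_\beta f\in L^{Q,1}(X)$. Let $0<\alpha<1$. Then \textup{(a)} holds in each of these cases:
\begin{itemize}
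\item[(i)] $q>1$ and $\dim_H E\le Q-q$;
\item[(ii)] $q>1$, $f$ is locally $\alpha$-H\"older, and $\dim_HE\le Q-q(1-\alpha)$;
\item[(iii)] $q=1$, $E$ has $\sigma$-finite $\Hd^{Q-1}$-measure, and $f$ is approximately continuous at $\Hd^{Q-1}$-almost every point of $E$;
\item[(iv)] $q=1$, $f$ is locally $\alpha$-H\"older, and $\Hd^{Q-1+\alpha}(E)=0$.
\end{itemize}
\end{corollary}

Cases (i) and (iii) contain Theorem \ref{WZthm}, as one may replace $Y$ by its completion. The characteristic function of a half-space shows that some continuity is needed in (iii). If $Q>1$ and $Y$ is a Banach space with the Radon--Nikodym property, then in all cases $\tilde f$ is differentiable almost everywhere, by \cite[Theorem 1.5]{WZ}.

None of the dimension bounds can be raised, even if one asks only for differentiability.

\begin{theorem}\label{example}
Let $1\le q\le Q$ and $0\le\alpha<1$ be real numbers, and let $D>Q-q(1-\alpha)$. There are a compact Ahlfors $Q$-regular space $X$ with a $q$-Poincar\'e inequality and a continuous $\alpha$-H\"older function $f\colon X\to\mathbb R$ such that
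\begin{itemize}
\item $\lip f=0$ outside a null set of Hausdorff dimension less than $D$,
\item $f$ has no upper gradient in $L^q(X)$, and hence none in $L^{Q,1}(X)$,
\item $\Lip f=\infty$ on a set of positive measure.
\end{itemize}
\end{theorem}

Hanson \cite{Ha} proved the sharpness of the dimension $n-1$ in $\mathbb R^n$. For $q>1$ the closest examples are those of Koskela and Wildrick \cite{KW} and of Esmayli, Koskela and Nguyen \cite{EKN}. The latter show that the threshold $Q-q$ is sharp for the Sobolev regularity of metrically quasiconformal mappings when $Q=2$, and remark on higher dimensional analogues. Theorem \ref{example} covers all real $Q$ and all $\alpha$, and adds the failure of differentiability.

We derive Theorem \ref{main} from a result that does not need Ahlfors regularity.

\begin{theorem}\label{general}
Let $1\le q\le p<\infty$, and let $(X,d,\mu)$ be complete and doubling with a $q$-Poincar\'e inequality. There is $\beta_0>0$, depending only on the data, such that for $0<\beta\le\beta_0$ and measurable $f\colon X\to Y$ the following are equivalent:
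\begin{itemize}
\item[(a)] $f$ agrees almost everywhere with a mapping $\tilde f$ that has a $p$-weak upper gradient $g\in L^p_{\loc}(X)$;
\item[(b)] $\lip_\beta f\in L^p_{\loc}(X)$ and $V^q_\beta(f,\{\lip_\beta f=\infty\})=0$.
\end{itemize}
One can take $g=C\lip_\beta f$, and $\tilde f=f$ if $f$ is continuous. Every $g$ as in \textup{(a)} satisfies $\lip_\beta f\le C_\beta\, g$ almost everywhere.
\end{theorem}

Lahti and Li \cite{LL} recently characterized Newtonian functions on spaces with a $1$-Poincar\'e inequality by a Lipschitz number that is an \emph{upper} limit and ignores sets of small relative \emph{capacity}. Theorem \ref{general} uses a lower limit, ignores sets of small relative measure, and allows any Poincar\'e exponent. As recalled in \cite{LL}, Z\"urcher \cite[Remark 3.15]{Z} asked whether quasicontinuity can replace continuity in the criteria involving $\lip$, and \cite{LL} proves a related criterion for an upper Lipschitz number. Remark \ref{quasi} gives a positive answer for $\lip$ itself in the setting of Theorem \ref{main}.

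The usual proofs restrict $f$ to curves, and $\lip_\beta f$ gives no direct information on any given curve. For $q>1$ we prove instead a Poincar\'e-type inequality for arbitrary covers by balls, Proposition \ref{cover}. It is a quantitative relative of Kolyada's theorem \cite{Ko} that a non-trivial measurable subset of the line has a point where both it and its complement have lower density bounded below. For $q=1$ the essential ingredient is Lahti's theorem on the strong boundary \cite{L}.

We do not determine the best $\beta_0$, but it must depend on the space. Indeed, give the negative half-line density $1$ and the positive half-line density $\eta$. Then $\lip_\beta\chi_{(0,\infty)}\equiv0$ for $\beta>\eta$.

Section \ref{notation} fixes notation and lists the results we quote. The covering inequality is proved in Section \ref{coversec}, the positive results in Section \ref{proofsec}, and Theorem \ref{example} in Section \ref{examplesec}.

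\section{Notation and basic definitions}\label{notation}

\subsection{Metric measure spaces}
Upper gradients, modulus and Lorentz spaces are as in \cite{WZ}; see \cite{BB,HKST} for the basic theory. Balls are open and come with a center and a radius. Except in Section \ref{examplesec}, $X$ is complete, has at least two points, and satisfies $0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls. Closed balls are then compact. The $q$-Poincar\'e inequality states that
\[
\fint_B|u-u_B|\,d\mu\le Cr\Big(\fint_{\sigma B}g^q\,d\mu\Big)^{1/q}
\]
for balls $B$ of radius $r$, locally integrable $u$, and $q$-weak upper gradients $g$ of $u$. The \emph{data} are $q$, $C_d$, and the constants $C$ and $\sigma\ge1$ above. By Keith and Zhong \cite{KZ}, if $q>1$ then $X$ also supports a $q'$-Poincar\'e inequality for some $1\le q'<q$, quantitatively. We take $\sigma$ large enough for both. A $p$-weak upper gradient is also $s$-weak for $1\le s\le p$.

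A measurable mapping $f\colon X\to Y$ is always assumed to take almost all of its values in a closed separable set $Y_0\subseteq Y$. We fix a dense sequence $\{y_k\}$ in $Y_0$.

\subsection{Maximal functions}
Let $M$ be the non-centered maximal operator, and put $M_sg=(M(g^s))^{1/s}$. It is of weak type $(s,s)$. We use three further facts. First, the Coifman--Rochberg estimate \cite{CR}, whose proof holds for doubling measures, says that
\begin{equation}\label{CR}
\Big(\fint_B(M_qg)^s\,d\mu\Big)^{1/s}\le C\inf_BM_qg\qquad(0<s<q).
\end{equation}
Second, if the balls $\frac14D_k$ are disjoint and $1<b<\infty$, then
\begin{equation}\label{Boj}
\Big\|\sum_k\chi_{D_k}\Big\|_{L^b}\le C\mu\Big(\bigcup_kD_k\Big)^{1/b}.
\end{equation}
This is Bojarski's lemma. It follows by duality from $\int_{D_k}|\phi|\le C\int_{D_k/4}M\phi$.

Third, suppose that $X$ supports an $s$-Poincar\'e inequality and that the measurable mapping $f$ has an $s$-weak upper gradient $g\in L^s_{\loc}$. Then there is a null set $N$ such that for each ball $B$ and all $x,y\in B\setminus N$,
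\begin{equation}\label{pointwise}
d_Y(f(x),f(y))\le Cd(x,y)\big(M_s(g\chi_{5\sigma B})(x)+M_s(g\chi_{5\sigma B})(y)\big).
\end{equation}
This is \cite[Theorem 3.2]{HK}, applied to the functions $\min\{d_Y(f,y_k),n\}$, $k,n\in\mathbb N$.

\subsection{Oscillations and medians}
The set of $x$ such that $\osc_\beta(f,B(x,r))<tr$ for some $r<\delta$ is open. Indeed, the strict inequalities involved persist for $B(x',r')$ if $r'<r$ is close to $r$ and $x'$ is then close enough to $x$. Hence $\lip_\beta f$ is a Borel function. The set function $V^q_\beta(f,\cdot)$ arises from Carath\'eodory's construction with open sets. It is therefore a Borel regular outer measure, and is continuous along increasing sequences of arbitrary sets.

For real-valued $u$, the number $\osc_\beta(u,B)$ is the infimum of the lengths of the closed intervals $J$ with $\mu(B\cap\{u\notin J\})<\beta\mu(B)$. Let $m(u,B)$ denote a median of $u$ on $B$. For any such $J$,
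\begin{equation}\label{median}
m(u,B')\in J\quad\text{whenever } B'\subseteq B\text{ and }\mu(B')\ge2\beta\mu(B),
\end{equation}
because $u\in J$ on more than half of $B'$. We fix $\theta=\frac12C_d^{-3}$.

\subsection{The strong boundary}
Let $\Hd$ be the codimension one Hausdorff measure, built from the gauge $\mu(B(x,r))/r$. For a measurable set $U$, let $\Sigma_\kappa U$ be the set of points where both $U$ and $X\setminus U$ have lower density at least $\kappa$. If $q=1$, there is $\kappa>0$, depending only on the data, such that
\begin{equation}\label{Lahti}
\min\{\mu(B\cap U),\mu(B\setminus U)\}\le Cr\,\Hd(\Sigma_\kappa U\cap\sigma B)
\end{equation}
for every measurable $U$ and every ball $B$ of radius $r$. Indeed, if the right side is finite, then $U$ has finite perimeter in $\sigma B$ by Lahti \cite[Theorem 1.1]{L}. For small $\kappa$ this perimeter is at most $C\Hd(\Sigma_\kappa U\cap\sigma B)$, by \cite[Theorems 5.3 and 5.4]{A} and \cite[Theorem 4.6]{AMP}. The relative isoperimetric inequality then gives \eqref{Lahti}.

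\section{A covering inequality}\label{coversec}

In this section $X$ supports a $q$-Poincar\'e inequality, and $u\colon X\to[0,1]$ is measurable. Constants depend only on the data. In the next proposition no relation is assumed between the sizes of neighboring balls.

\begin{proposition}\label{cover}
Let $q>1$. There are $\beta_0>0$ and $C$ such that if $\beta\le\beta_0$, $B_0=B(x_0,R)$, and finitely many balls $B_i=B(x_i,r_i)$, $i\ge1$, with $r_i\le R$ cover $2\sigma B_0$, then
\[
\mu(B_0)\Big(\frac{\osc_\theta(u,B_0)}{R}\Big)^q\le C\sum_i\mu(B_i)\Big(\frac{\osc_\beta(u,5B_i)}{r_i}\Big)^q.
\]
\end{proposition}

\begin{proof}
Take any numbers $a_i>\osc_\beta(u,5B_i)/r_i$. Choose closed intervals $J_i$ and points $c_i\in J_i$ with
\[
|J_i|\le a_ir_i,\qquad \mu(5B_i\cap\{u\notin J_i\})<\beta\mu(5B_i).
\]
Put $w=M_q(\max_ia_i\chi_{5B_i})$ and $\uw(B)=\inf_Bw$. Then $w\ge a_i$ on $5B_i$. The weak type estimate gives $\mu(B_0)\uw(B_0)^q\le C\sum_ia_i^q\mu(B_i)$. It therefore suffices to show that
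\begin{equation}\label{goal}
\osc_\theta(u,B_0)\le CR\,\uw(B_0).
\end{equation}

Let $0<\ep\le1/(4\sigma)$ be a number to be fixed later. By doubling, there is $c(\ep)>0$ such that each ball with center in $5B_i$ and radius at least $\ep r_i$ has measure at least $c(\ep)\mu(5B_i)$. We assume that $\beta\le\theta c(\ep)$.

Call a ball $B(y,t)$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $d(y,x_0)+2\sigma t\le2\sigma R$, and
\item[(A2)] $d(y,x_i)\ge r_i+2\sigma t$ for every $i$ with $\ep r_i>t$.
\end{itemize}
The ball $B_0$ is admissible. If $B(y,t)$ is admissible, then each point of $B(y,2\sigma t)$ lies in some $B_i$ by (A1), and any such $i$ satisfies $\ep r_i\le t$ by (A2). Hence admissible radii are bounded below, and
\[
L=\sup\Big\{\frac{\osc_\theta(u,B)}{t\,\uw(B)}: B=B(y,t)\text{ admissible}\Big\}
\]
is finite. We will show that
\begin{equation}\label{absorb}
L\le\max\{\ep^{-1},\,C_1(1+\ep L)\},
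\end{equation}
with $C_1$ independent of $\ep$. Taking $\ep=\min\{1/(4\sigma),1/(2C_1)\}$ then gives $L\le1/\ep$, and hence \eqref{goal}.

Fix an admissible ball $B=B(y,t)$, and let $\mathcal I=\{i:\ep r_i\le t\}$. Suppose first that for some $i\in\mathcal I$ we have $r_i\ge2\sigma t$ and $3B_i\cap\sigma B\neq\emptyset$. Then $B\subseteq5B_i$ and $\mu(B)\ge c(\ep)\mu(5B_i)$, so
\[
\osc_\theta(u,B)\le|J_i|\le\ep^{-1}t\,\uw(B).
\]
From now on we assume that there is no such $i$.

\emph{Step 1: a pointwise estimate.} For $x\in\sigma B$, define
\[
\tau(x)=\max\{r_i:i\in\mathcal I,\ x\in2B_i\},\qquad
\rho(x)=\max\{r_i:i\in\mathcal I,\ x\in3B_i\},
\]
and let $i(x)$ attain the second maximum. Then $\tau(x)\le\rho(x)<2\sigma t$, so that $\ep\rho(x)<t/2$.

We claim that $B(x,t')$ is admissible when $\ep\tau(x)\le t'\le t/2$. Condition (A1) follows from $d(x,y)+2\sigma t'\le2\sigma t$. For (A2), let $\ep r_j>t'$. If $j\notin\mathcal I$, then (A2) for $B$ gives $d(x,x_j)\ge r_j+\sigma t\ge r_j+2\sigma t'$. If $j\in\mathcal I$, then $r_j>\tau(x)$, so $x\notin2B_j$ and
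\[
d(x,x_j)\ge2r_j\ge r_j+2\sigma\ep r_j\ge r_j+2\sigma t'.
\]
This proves the claim.

Put $v(x)=m(u,B(x,\ep\tau(x)))$. We halve the radius repeatedly, using \eqref{median} and the definition of $L$ at each step, and obtain
\begin{equation}\label{tele}
|m(u,B(x,t'))-v(x)|\le2Lt'w(x)\qquad(\ep\tau(x)\le t'\le t/2).
\end{equation}

Now let $z\in\sigma B$, $i=i(z)$, and $x\in\sigma B\cap B(z,\rho(z))$. Then $\tau(x)\le\rho(z)$, since $x\in2B_j$ and $r_j>\rho(z)$ would imply $z\in3B_j$. Moreover, $B(x,\ep r_i)\subseteq5B_i$, so its median lies in $J_i$ by \eqref{median}. Applying \eqref{tele} with $t'=\ep r_i$ gives
\begin{equation}\label{flat}
|v(x)-c_{i(z)}|\le(1+2\ep L)\rho(z)w(x)\qquad\text{for }x\in\sigma B\cap B(z,\rho(z)).
\end{equation}

\emph{Step 2: gluing.} Choose $z_1,z_2,\ldots$ successively, with $z_k$ maximizing $\rho$ on $\sigma B\setminus\bigcup_{l<k}B(z_l,\rho(z_l)/2)$. Write $\rho_k=\rho(z_k)$ and $D_k=B(z_k,\rho_k)$. The radii are non-increasing and take finitely many values, and the balls $\frac14D_k$ are disjoint. So the process stops, and the balls $\frac12D_k$ cover $\sigma B$. Note that $D_k\subseteq3\sigma B\cap5B_{i(z_k)}$.

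We use a partition of unity of the type introduced by Harvey and Polking \cite{HP}. Let $\Psi_0=0$ and
\[
\psi_k=\min\{1,(3-4d(\cdot,z_k)/\rho_k)_+\},\qquad
\Psi_k=\max_{l\le k}\psi_l,\qquad\varphi_k=\Psi_k-\Psi_{k-1}.
\]
As the radii are non-increasing, $\varphi_k$ is $(8/\rho_k)$-Lipschitz. It is non-negative with compact support in $D_k$, and $\sum_k\varphi_k=1$ on $\sigma B$. Put $h=\sum_kc_{i(z_k)}\varphi_k$. For $x,x'\in\sigma B$,
\[
h(x')-h(x)=\sum_k(\varphi_k(x')-\varphi_k(x))(c_{i(z_k)}-v(x)).
\]
Thus \eqref{flat} gives
\[
\Lip h\le8(1+2\ep L)\,w\sum_k\chi_{D_k}\quad\text{on }\sigma B.
\]
Let $q'<q$ be the Keith--Zhong exponent, fix $s\in(q',q)$, and define $b$ by $1/q'=1/s+1/b$. The $q'$-Poincar\'e inequality, H\"older's inequality, \eqref{CR} and \eqref{Boj} yield
\begin{equation}\label{hPI}
\fint_B|h-h_B|\,d\mu\le C(1+\ep L)\,t\,\uw(B).
\end{equation}

\emph{Step 3: comparing $u$ with $h$.} The set $N=\bigcup_k(D_k\cap\{u\notin J_{i(z_k)}\})$ satisfies
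\[
\mu(N)\le\beta\sum_k\mu(5B_{i(z_k)})\le C\beta\sum_k\mu(\tfrac14D_k)\le C_2\beta\mu(B).
\]
We assume also that $C_2\beta\le\theta/2$. On $B\setminus N$ we have
\[
|u-h|\le\sum_k\varphi_ka_{i(z_k)}\rho_k\le2\sigma tw.
\]
By \eqref{CR} and \eqref{hPI},
\[
\int_{B\setminus N}|u-h_B|\,d\mu\le C(1+\ep L)\,t\,\uw(B)\mu(B).
\]
Chebyshev's inequality now gives $\osc_\theta(u,B)\le C_1(1+\ep L)t\,\uw(B)$. The constants in Steps 2 and 3 do not depend on $\ep$, so \eqref{absorb} follows.
\end{proof}

\begin{proposition}\label{var}
Let $q\ge1$. There are $\beta_0>0$ and $C$ such that for $\beta\le\beta_0$ and every ball $B$ of radius $r$,
\[
\mu(B)\Big(\frac{\osc_\theta(u,B)}{r}\Big)^q\le CV_\beta^q(u,3\sigma B).
\]
\end{proposition}

\begin{proof}
If $q>1$, apply Proposition \ref{cover} to finite subcovers of the compact closure of $2\sigma B$.

Let $q=1$, let $\beta\le\kappa\theta$, and suppose that $V=V^1_\beta(u,3\sigma B)$ is finite. For each $k$, choose a cover of $3\sigma B$ by balls $B_i^k$ of radii $r_i^k\le1/k$, and closed intervals $J_i^k$ with $\mu(5B_i^k\cap\{u\notin J_i^k\})<\beta\mu(5B_i^k)$, such that
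\[
F_k(t)=\sum_i\chi_{J_i^k}(t)\frac{\mu(B_i^k)}{r_i^k}
\quad\text{satisfies}\quad\int_{\mathbb R}F_k\,dt\le V+\frac1k.
\]
Let $U_t=\{u>t\}$. Let $S_{t,n}$ be the set of $x\in\sigma B$ such that $U_t$ and its complement each occupy at least the fraction $\kappa/2$ of $B(x,r')$ for all $r'\le1/n$.

Suppose that $k\ge n$ and that $B_i^k$ meets $S_{t,n}$. Then $U_t$ and its complement each occupy at least the fraction $\kappa\theta$ of $5B_i^k$. Both therefore meet $\{u\in J_i^k\}$, and so $t\in J_i^k$. It follows that $\Hd(S_{t,n})\le\liminf_kF_k(t)$. The sets $S_{t,n}$ increase with $n$ and cover $\Sigma_\kappa U_t\cap\sigma B$, so \eqref{Lahti} gives
\[
\min\{\mu(B\cap U_t),\mu(B\setminus U_t)\}\le Cr\liminf_kF_k(t).
\]

Let $a$ be the infimum of the $t$ with $\mu(B\setminus U_t)\ge\theta\mu(B)/3$, and let $b$ be the supremum of the $t$ with $\mu(B\cap U_t)\ge\theta\mu(B)/3$. Then $\mu(B\cap\{u\notin[a,b]\})\le2\theta\mu(B)/3$, so $\osc_\theta(u,B)\le b-a$. Integrating over $(a,b)$ and using Fatou's lemma gives $(b-a)\theta\mu(B)/3\le CrV$.
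\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{main}}\label{proofsec}

Let $\beta_0$ be as in Proposition \ref{var}. We write $G=\lip_\beta f$ and $E=\{G=\infty\}$. Put $\phi_k=\min\{d_Y(\cdot,y_k),1\}$ and $u_k=\phi_k\circ f$. Note that
\begin{equation}\label{sup}
\sup_k|\phi_k(y)-\phi_k(y')|=\min\{d_Y(y,y'),1\}\qquad(y,y'\in Y_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Assume (b). We first show that for bounded open sets $\Omega$,
\begin{equation}\label{VG}
V_\beta^q(f,\Omega)\le C\int_\Omega G^q\,d\mu.
\end{equation}
By the Vitali--Carath\'eodory theorem there is a lower semicontinuous $g$ on $\Omega$ with $g>G$ off $E$ and with $\int_\Omega g^q$ as close as we wish to $\int_\Omega G^q$. Each $x\in\Omega\setminus E$ is the center of arbitrarily small balls $B=B(x,r)\subseteq\Omega$ with $\osc_\beta(f,5B)\le5r\inf_Bg$. The $5r$-covering theorem selects such balls $B_i$ covering $\Omega\setminus E$, with the $\frac15B_i$ disjoint. Their contribution to the variation is at most $C\sum_i\int_{B_i/5}g^q\le C\int_\Omega g^q$. Since $V^q_\beta(f,E)=0$, this proves \eqref{VG}.

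As $V^q_\beta(u_k,\cdot)\le V^q_\beta(f,\cdot)$, Proposition \ref{var} and H\"older's inequality give, for all $k$ and all balls $B$ of radius $r$,
\begin{equation}\label{weakPI}
\osc_\theta(u_k,B)\le Cr\Big(\fint_{3\sigma B}G^p\,d\mu\Big)^{1/p}.
\end{equation}

We pass to an upper gradient by the standard discrete convolution. For $\delta>0$, take a maximal $\delta$-separated set $\{x_j\}$ and a $(C/\delta)$-Lipschitz partition of unity $\{\varphi_j\}$ subordinate to $\{B(x_j,2\delta)\}$. Define
\[
u_{k,\delta}=\sum_jm(u_k,B(x_j,\delta))\varphi_j,\qquad
G_\delta(x)=\Big(\fint_{B(x,9\sigma\delta)}G^p\,d\mu\Big)^{1/p}.
\]
Only boundedly many terms matter near a point $x$. By \eqref{median}, their medians differ by at most $\osc_\theta(u_k,B(x,3\delta))$. Hence $\Lip u_{k,\delta}\le C_3G_\delta$ by \eqref{weakPI}. As $\delta\to0$, we have $G_\delta\to G$ in $L^p_{\loc}$, and $u_{k,\delta}\to u_k$ at every point of approximate continuity of $u_k$. Let $N$ be a Borel null set outside which $f\in Y_0$ and this convergence holds for all $k$.

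By Fuglede's lemma there is a sequence $\delta_n\to0$ such that $p$-almost every non-constant curve $\gamma$ has zero length in $N$ and satisfies
\[
\int_\gamma G\,ds<\infty,\qquad\int_\gamma|G_{\delta_n}-G|\,ds\to0.
\]
Parametrize such a curve by arc length. By \eqref{sup}, for $a<b$ outside $\gamma^{-1}(N)$,
\[
\min\{d_Y(f(\gamma(a)),f(\gamma(b))),1\}\le C_3\int_a^bG(\gamma(t))\,dt.
\]
Since $Y_0$ is complete, $f\circ\gamma$ agrees almost everywhere with a continuous path $F_\gamma$ in $Y_0$. This path satisfies the same estimate for all $a<b$, and subdividing removes the truncation. For each $k$, the functions $u_{k,\delta_n}\circ\gamma$ are equicontinuous, so they converge everywhere to $\phi_k\circ F_\gamma$.

Set $\tilde f(x)=y$ if there is $y\in Y_0$ with $u_{k,\delta_n}(x)\to\phi_k(y)$ for all $k$. Such a point is unique by \eqref{sup}. Otherwise set $\tilde f(x)=f(x)$. Then $\tilde f=f$ off $N$, and everywhere if $f$ is continuous. Moreover, $\tilde f\circ\gamma=F_\gamma$ for the curves above. Thus $C_3G$ is a $p$-weak upper gradient of $\tilde f$.

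Conversely, assume (a). We apply \eqref{pointwise} with $s=q$ and discard the part of $B$ where the maximal function is large. The weak type estimate gives
\begin{equation}\label{converse}
\osc_\beta(f,B)\le C_\beta\, r\Big(\fint_{5\sigma B}g^q\,d\mu\Big)^{1/q}.
\end{equation}
Hence $G\le C_\beta g$ at Lebesgue points of $g^q$, and in particular $\mu(E)=0$.

Let $\Omega$ be open, let $\delta>0$, and put $r(x)=\min\{\delta,\dist(x,X\setminus\Omega)\}/(100\sigma)$. Cover $\Omega$ by balls $B_i=B(x_i,r(x_i))$ with the $\frac15B_i$ disjoint. The balls $25\sigma B_i$ lie in $\Omega$, and they have bounded overlap because $r(\cdot)$ is comparable to $r(x_i)$ on $25\sigma B_i$. So \eqref{converse} gives $V^q_\beta(f,\Omega)\le C_\beta'\int_\Omega g^q$. By outer regularity of $\mu$, every bounded part of $E$ has zero variation, and hence so does $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
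Recall that $L^{Q,1}\subseteq L^Q$. That (a) implies (b) follows from Theorem \ref{general} with $p=Q$, including the bound $G\le C_\beta g$.

Assume (b). By Theorem \ref{general}, $CG$ is a $Q$-weak upper gradient of a representative of $f$, which is $f$ itself if $f$ is continuous. If $Q=1$, then $L^{1,1}=L^1$, and adding a suitable integrable function produces an upper gradient \cite[Lemma 2.4]{KM}.

For $Q>1$ we follow \cite[Section 3]{WZ}, adding a proof of continuity. By \cite{KZ}, the space supports an $s$-Poincar\'e inequality for some $s<Q$. By Marcinkiewicz interpolation, $H=CM_sG$ is in $L^{Q,1}$. For a suitable $C$, \eqref{pointwise} gives
\begin{equation}\label{Haj}
d_Y(f(x),f(y))\le d(x,y)(H(x)+H(y))
\end{equation}
outside a null set. In particular $\fint_B|u_k-(u_k)_B|\le Cr\fint_BH$ on balls of radius $r$. Let $x$ and $y$ be Lebesgue points of every $u_k$, and let $r=d(x,y)$. Telescoping, Ahlfors regularity and the Hardy--Littlewood rearrangement inequality give
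\[
|u_k(x)-u_k(y)|\le C\sum_{z\in\{x,y\}}\int_{B(z,2r)}\frac{H(\xi)}{d(z,\xi)^{Q-1}}\,d\mu(\xi)
\le C\int_0^{Cr^Q}t^{1/Q-1}H^*(t)\,dt.
\]
The right side is independent of $k$ and tends to $0$ with $r$. By \eqref{sup}, $f$ is uniformly continuous on a set of full measure, so it has a continuous representative $\tilde f$. Redefine $H$ to be infinite on a Borel null set, so that \eqref{Haj} holds for $\tilde f$ at all pairs of distinct points. A continuous mapping with this property has $4H$ as an upper gradient \cite[Section 3]{WZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{size}]
For any $s\ge1$, the definition of the variation shows that $\Hd^{Q-s(1-\alpha)}(E)=0$ implies $V^s_\beta(f,E)=0$ when $f$ is locally $\alpha$-H\"older. Because of the truncation in that definition, the same holds with $\alpha=0$ for arbitrary $f$. Taking $s=1$ proves (iv). In cases (i) and (ii), take for $s$ the Keith--Zhong exponent $q'<q$, and apply Theorem \ref{main} with $q'$ in place of $q$.

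For (iii), it now suffices to show that $V^1_\beta(f,A)=0$ whenever $\Hd^{Q-1}(A)<\infty$ and $f$ is approximately continuous at each point of $A$. Given $\eta>0$, let $A_n$ be the set of $x\in A$ with $\osc_\beta(f,B(x,5r))\le\eta$ for all $r\le1/n$. Then $V^1_\beta(f,A_n)\le C\eta\Hd^{Q-1}(A)$, and the sets $A_n$ increase to $A$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{remark}\label{quasi}
With Theorem \ref{general} in place of Theorem \ref{main}, the same proof shows that each of (i)--(iv), together with $\lip_\beta f\in L^p_{\loc}$ for some $q\le p<\infty$, gives a representative with a $p$-weak upper gradient in $L^p_{\loc}$.

Case (i) needs no continuity, and the continuity hypothesis in (iii) holds for all $p$-quasicontinuous functions. To see this, we use the facts on capacity collected in \cite[Section 2]{LL}. Such a function is $1$-quasicontinuous. So there are open sets $O_j$ with $f|_{X\setminus O_j}$ continuous, and functions $v_j\ge\chi_{O_j}$ tending to $0$ in $N^{1,1}(X)$. Pass to a subsequence. Outside a set of zero $1$-capacity, and hence of zero $\Hd^{Q-1}$-measure, $v_j(x)\to0$ and $x$ is a Lebesgue point of every $v_j$. For such $x$ and large $j$, we have $x\notin O_j$, and the upper density of $O_j$ at $x$ is at most $v_j(x)$. Thus $f$ is approximately continuous at $x$.
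\end{remark}

\section{The sharpness of Corollary \ref{size}}\label{examplesec}

We first show that a Muckenhoupt weight on an interval lifts to an Ahlfors regular space. The construction is a variant of Laakso's \cite{Laa}, in which the identifications are distributed according to the weight. We write $w(I)=\int_Iw\,dx$.

\begin{proposition}\label{lift}
Let $1\le q\le Q$, and let $w$ be an $A_q$ weight on $[0,1]$ with $w([0,1])=1$. There are a compact Ahlfors $Q$-regular space $(X,d,\mu)$ with a $q$-Poincar\'e inequality, a probability space $(\Sigma,\nu)$, and a surjection $[0,1]\times\Sigma\to X$ such that:
\begin{itemize}
\item $\mu$ is the image of $m=w\,dx\otimes\nu$;
\item each segment $[0,1]\times\{y\}$ is mapped isometrically, and the first coordinate defines a $1$-Lipschitz function $\pi\colon X\to[0,1]$;
\item for each dyadic interval $I$, the set $\pi^{-1}(I)$ is covered by $Cw(I)|I|^{-Q}$ sets of diameter at most $|I|$.
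\end{itemize}
\end{proposition}

\begin{proof}
The $A_q$ condition says that for all intervals $I$ and all $g\ge0$,
\begin{equation}\label{Aq}
\fint_Ig\,dx\le C\Big(\frac1{w(I)}\int_Ig^qw\,dx\Big)^{1/q}.
\end{equation}
Hence $w$ is doubling, and $w(I)|I|^{-Q}\le Cw(I')|I'|^{-Q}$ when $I'\subseteq I$.

For a closed dyadic interval $I$, let $k(I)$ be the least integer with $2^{k(I)}\ge w(J)|J|^{-Q}$ for all dyadic $J\supseteq I$. Then $k([0,1])=0$, the function $k$ does not decrease on passing to subintervals, and
\[
2^{k(I)}\approx w(I)|I|^{-Q}.
\]
Fix $n_0$ such that $|k(I)-k(I')|\le n_0$ if $I'$ is a half of $I$, or if $|I|=|I'|\ge\dist(I,I')$.

\emph{The space.} Let $\Sigma=\{0,1\}^{\mathbb N}$ with the fair coin measure $\nu$. A \emph{box over $I$} is a set $R=I\times S$, where $S$ is a cylinder prescribing the first $k(I)$ digits. There are $2^{k(I)}$ of them, and $m(R)\approx|I|^Q$. Let $x_I$ be the midpoint of $I$, and call the digits $k(I)+1,\dots,k(I)+n_0$ \emph{free at $x_I$}. Two points $(x_I,y)$ and $(x_I,y')$ are \emph{linked} if $y$ and $y'$ differ only in digits free at $x_I$.

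Consider finite chains in $[0,1]\times\Sigma$ in which each step either stays in a box over some $I$, at cost $|I|$, or joins linked points, at no cost. Let $d$ be the infimum of the total cost, and let $X$ be the associated metric quotient. Then $d((x,y),(x',y'))\ge|x-x'|$, with equality if $y=y'$. The boxes of a given generation that contain a point form a neighborhood of it. So the quotient map is continuous, and $X$ is compact with diameter $1$. Let $\mu$ be the image of $m$. The three listed properties hold. We identify subsets of $X$ with their preimages.

\emph{Ahlfors regularity.} Let $B$ be the ball with center $(x,y)$ and radius $r\le1$, where $2^{-j-1}<r\le2^{-j}$. It contains a box over an interval of length $2^{-j-1}$, so $\mu(B)\ge r^Q/C$.

Let $J$ be the union of a dyadic interval of length $2^{-j}$ containing $x$ and its neighbors of that length. Let $k_0$ be the least value of $k$ on these intervals, attained at $I^*$. At most seven points of $J$ are midpoints of dyadic intervals of length at least $2^{-j}$. Call them \emph{gates}, and let $T$ be the set of digits that are free at some gate. Then $\#T\le7n_0$. Let $S$ consist of the sequences that agree with $y$ in those of the first $k_0$ digits that are not in $T$, and put $\Omega=J\times S$. We claim that
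\begin{equation}\label{sandwich}
B\subseteq\Omega\subseteq CB.
\end{equation}

A chain from $(x,y)$ of cost less than $r$ stays over the relative interior of $J$. Each step is either a link at a gate, or a step associated with an interval $I\subseteq J$ of length less than $2^{-j}$. A step of the second kind changes only digits beyond $k(I)\ge k_0$. This proves the first inclusion. For the second, any point of $\Omega$ can be reached by links at the gates, one step in a box over $I^*$, and boundedly many horizontal moves over $J$. Since $m(\Omega)\le2^{7n_0-k_0}w(J)\le Cr^Q$, the space is Ahlfors $Q$-regular.

\emph{The Poincar\'e inequality.} By \cite[Theorem 2]{Ke}, it suffices to consider a Lipschitz function $u$ with an upper gradient $g$. For a cylinder $S'$, put $U_{S'}(x)=\fint_{S'}u(x,\cdot)\,d\nu$. Integrating along horizontal segments and using \eqref{Aq} gives, for any interval $I$,
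\begin{equation}\label{horizontal}
|U_{S'}(x)-U_{S'}(x')|\le C|I|\Big(\fint_{I\times S'}g^q\,dm\Big)^{1/q}\qquad(x,x'\in I).
\end{equation}

For a box $R=I\times S'$, set $c_R=U_{S'}(x_I)$. Let $R''=I''\times S''\subseteq R$ be a box over a half of $I$. Since $u(x_I,\cdot)$ does not depend on the digits free at $x_I$, we have $U_{S''}(x_I)=c_R$. So \eqref{horizontal} gives
\[
|c_{R''}-c_R|\le C|I''|\Big(\fint_{R''}g^q\,dm\Big)^{1/q}.
\]
The boxes of each later generation inside $R$ partition $R$ up to a null set, and the corresponding step functions converge uniformly to $u$. Summing over the generations with Jensen's inequality yields
\begin{equation}\label{boxPI}
\fint_R|u-c_R|\,dm\le C|I|\Big(\fint_Rg^q\,dm\Big)^{1/q}.
\end{equation}

Let $A=r(\fint_\Omega g^q\,dm)^{1/q}$, and split $S$ into at most $2^{8n_0}$ cylinders $S'$ of length $k_0+n_0$. By \eqref{horizontal}, each $U_{S'}$ oscillates by at most $CA$ on $J$. Since $x_{I^*}$ is a gate, these cylinders differ only in digits belonging to $T$. Any two of them are therefore joined by at most seven steps, each of which changes only digits free at a single gate. The two functions $U_{S'}$ involved in such a step agree at that gate. Hence all the values $U_{S'}(x)$, $x\in J$, lie within $CA$ of one number $c$.

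Finally, $\Omega$ is a union of boundedly many boxes $R$ over intervals of length $2^{-j}$, and each $c_R$ is an average of such values. Thus \eqref{boxPI} gives $\fint_\Omega|u-c|\,dm\le CA$. With \eqref{sandwich}, this is the $q$-Poincar\'e inequality on $B$. Larger balls equal $X$ and are covered by \eqref{boxPI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Choose $s\in(\alpha,1)$ and $\lambda\ge0$ such that
\[
Q-1-\lambda+s<D,
\]
where $\lambda=0$ if $q=1$, and $\lambda<(q-1)(1-s)$ if $q>1$. This is possible because $1+(q-1)(1-s)-s=q(1-s)$.

Let $K$ be the symmetric self-similar Cantor set of dimension $s$ with extreme points $1/3$ and $2/3$, and let $c$ be its Cantor function. Then $\Phi=2\min\{c,1-c\}$ is $s$-H\"older, locally constant off $K$, and zero outside $[1/3,2/3]$, and $\Phi(1/2)=1$. The function $w_0=(3\dist(\cdot,K))^\lambda$ is an $A_q$ weight \cite{ACDT}, and $w_0\le1$ on $[0,1]$.

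We place copies of $\Phi$ at widely separated scales, as in \cite[Section 6]{WZ}. For $n\ge1$, put $L_n=2^{-j_n}$ and $l_n=2^{-n-1}L_n$, where the positive integers $j_n$ grow so fast that
\[
j_{n+1}\ge j_n+n+2,\qquad l_{n+1}^s/l_n\to0,\qquad l_n^s/L_n\to\infty.
\]
At stage $n$, consider each dyadic interval of length $L_n$ that is disjoint from all intervals selected earlier, and select its concentric open subinterval of length $l_n$. The selected intervals $J$ are disjoint, and the complement $P$ of their union in $[0,1]$ has measure at least $1/2$. Let $A_J$ be the increasing affine map of $J$ onto $(0,1)$. Define
\[
F=|J|^s\,\Phi\circ A_J,\quad w=w_0\circ A_J\quad\text{on }J,\qquad F=0,\quad w=1\quad\text{on }P.
\]

The function $F$ is $s$-H\"older, being a supremum of functions with a common H\"older constant. If $x\in P$, then $B(x,l_n/3)$ misses the middle thirds of all intervals from the first $n$ stages. So $F\le l_{n+1}^s$ on this ball, and $\lip F(x)=0$. Thus $\lip F=0$ outside the union of the sets $K_J=A_J^{-1}(K)$. On the other hand, each non-dyadic $x\in P$ lies within $L_n$ of a point where $F=l_n^s$, for every $n$. Hence $\Lip F(x)=\infty$.

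We check that $w\in A_q$. This is trivial if $q=1$, so let $q>1$. On intervals contained in the closure of one $J$, the condition follows by scaling. Any other interval $I$ meets each $J$, if at all, in an interval sharing an endpoint with $J$. The averages of $w_0^{-1/(q-1)}$ over the intervals $[0,t]$ and $[t,1]$ are bounded. So $\fint_Iw^{-1/(q-1)}\le C$, while $\fint_Iw\le1$.

Normalize $w$, let $X$ be given by Proposition \ref{lift}, and put $f=F\circ\pi$. Then $f$ is $s$-H\"older, and hence $\alpha$-H\"older. Moreover, $\lip f=(\lip F)\circ\pi$ and $\Lip f=(\Lip F)\circ\pi$. In particular, $\Lip f=\infty$ on a set of positive measure, and $\lip f=0$ outside $\bigcup_J\pi^{-1}(K_J)$.

Each $K_J$ meets at most $C_J2^{js}$ dyadic intervals $I$ of length $2^{-j}$, and these satisfy $w(I)\le C_J2^{-j(1+\lambda)}$. Therefore $\pi^{-1}(K_J)$ is covered by $C_J'2^{j(Q-1-\lambda+s)}$ sets of diameter at most $2^{-j}$. The exceptional set thus has dimension at most $Q-1-\lambda+s$, which is less than both $D$ and $Q$.

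Finally, suppose that $f$ had an upper gradient in $L^q(X)$. By Fubini's theorem and \eqref{Aq}, it would be integrable along some horizontal segment, and $F$ would be absolutely continuous. This is impossible, since on each $J$ the function $F$ is non-constant and has zero derivative almost everywhere.
\end{proof}

\end{document}
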